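\documentclass[12pt]{article}
\usepackage[margin=0.7in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\ad}{ad}

\title{Constructions of Linear Conditional Disclosure Protocols with\\ Nearly Optimal Communication for Every Secret Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In conditional disclosure of secrets (CDS), parties with inputs from a domain of size $N$ release a common secret to a referee if and only if their inputs satisfy a predicate. Linear protocols need messages of about $\sqrt N$ bits for a one-bit secret. They are known to need only a few bits per secret bit once the secret is exponentially long in $N$. How long the secret must be before such amortization begins has been an open problem.

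We determine the worst-case message size of linear CDS for every secret length $b$, up to a factor $N^{o(1)}$: it is $(\sqrt N+b)N^{o(1)}$. Thus, a secret of $\sqrt N$ bits costs essentially as much as a single bit. Moreover, for every $\epsilon>0$, secrets of $N^{1/2+\epsilon}$ bits can be disclosed with $(\log N)^{O(1/\epsilon)}$ bits per secret bit, and the exponent $1/2$ cannot be lowered. Three constructions are given: for two parties, for any number of parties, and for secret sharing with slice access structures. They resemble a technique from regenerating codes, in which small companion matrices are placed on the edges of perfect matchings of a complete hypergraph.
\end{abstract}

\section{Introduction}\label{section:introduction}
\emph{Conditional disclosure of secrets} (CDS) was introduced by Gertner et al.~\cite{GIKM}, and has become a basic tool in secret sharing and attribute-based encryption. In a CDS protocol for a predicate $f:\cX\times\cY\to\{0,1\}$, Alice holds $x\in\cX$, Bob holds $y\in\cY$, and both hold a secret of $b$ bits and a common random string. Each of them sends one message to a referee, who knows $x$ and $y$. The referee must recover the secret if $f(x,y)=1$, and must learn nothing about it otherwise. We write $N=|\cY|$. The \emph{message size} $c$ is the length in bits of the longest message, and the \emph{information ratio} is $c/b$. A protocol is \emph{linear} if the secret and the randomness are vectors over a finite field, and the messages are linear functions of them.

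Linear protocols are well understood for two extreme secret lengths. For $b=1$, the worst-case message size is $\Theta(\sqrt N)$~\cite{GKW,BFMP}. For very long secrets, Applebaum et al.~\cite{AARV} attained ratio $O(\log N)$, and Applebaum and Arkis~\cite{AA} reduced it to at most~$4$ (see also~\cite{ABFNP}). These protocols need secrets whose length is exponential in $N$. Amortization for quasi-polynomial secrets was obtained in~\cite{AA} only for special predicates, such as those of low degree.

The range between the two extremes has remained open. The secret length at which the ratio becomes polylogarithmic was only known to lie between $N^{1/2-o(1)}$ and $2^{O(N)}$. For secrets of length polynomial in $N$, we know of no earlier linear protocol for general predicates that saves a polynomial factor over disclosing the bits one at a time. For example, at $b=\sqrt N$ the known bounds on $c$ were $\Omega(\sqrt N)$ and $N^{1-o(1)}$.

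In this paper we close this gap. For every predicate, every $b$, every fixed $0<\epsilon\le1$, and all large $N$, we construct a linear protocol with
\begin{equation}\label{eq:first}
c\le N^{1/2+\epsilon}+b\cdot(\log N)^{O(1/\epsilon)},
\end{equation}
and one with
\begin{equation}\label{eq:second}
c\le (\sqrt N+b)\cdot 2^{O(\sqrt{\log N\log\log N})}.
\end{equation}
Since some predicates require $c=\Omega(\sqrt N+b)$, the bound~\eqref{eq:second} is tight up to $N^{o(1)}$ for all $b$. The constructions have the following properties.

\begin{enumerate}
\item \textbf{Perfect security}: there is no error in reconstruction and no leakage.
\item \textbf{Optimal amortization point}: by~\eqref{eq:first}, the ratio is polylogarithmic as soon as $b\ge N^{1/2+\epsilon}$. No linear protocol for general predicates has even ratio $N^{o(1)}$ when $b\le N^{1/2-\epsilon}$.
\item \textbf{Any number of parties}: both bounds hold for $k$ parties, where $N$ is the number of joint inputs of all parties but one. This matches the optimal one-bit linear protocols of~\cite{BP,LVW18} up to $N^{o(1)}$.
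\item \textbf{Slice access structures}: in a \emph{$k$-slice} on $n$ parties, larger sets are authorized, smaller sets are not, and the status of each $k$-set is arbitrary. Both bounds hold for the share size of every $k$-slice, with $N=\binom nk$. Earlier linear schemes have shares of roughly $\sqrt N$ bits for one-bit secrets, or ratio $O(k^2)$ for exponentially long secrets~\cite{ABFNP}.
\end{enumerate}

Table~\ref{table:comparison} compares the two-party results. Two limitations should be noted. At the optimal secret length our ratio is polylogarithmic, and we do not know whether it can be made constant there. In addition, optimality is claimed among linear protocols only, since nonlinear protocols do better for short secrets~\cite{LVW17}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & secret length & information ratio & linear\\ \hline\hline
\cite{GKW} & $1$ & $O(\sqrt N)$ & yes\\ \hline
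\cite{LVW17} & $1$ & $2^{O(\sqrt{\log N\log\log N})}$ & no\\ \hline
\cite{AARV} & exponential in $N$ & $O(\log N)$ & yes\\ \hline
\cite{AA,ABFNP} & exponential in $N$ & at most $4$ & yes\\ \hline\hline
Theorem~\ref{theorem:two}, fixed odd prime $p$ & $2^{O(N^{1/(p-1)})}$ & $p$ & yes\\ \hline
Corollary~\ref{corollary:two} & $N^{1/2+\epsilon}$ & $(\log N)^{O(1/\epsilon)}$ & yes\\ \hline
Corollary~\ref{corollary:two} & $\sqrt N$ & $2^{O(\sqrt{\log N\log\log N})}$ & yes\\ \hline
\end{tabular}
\caption{Two-party CDS protocols for general predicates.}\label{table:comparison}
\end{table}

Our constructions are related to the work of Raviv, Silberstein, and Etzion~\cite{RSE} on minimum storage regenerating codes. From it we take the description of the coordinates by matchings; it also places companion matrices on their edges, and uses commuting matrices in a block Vandermonde code. Our matrices form the classical representation of the Weyl algebra in characteristic $p$~\cite{Revoy}, and the identities of Subsection~\ref{section:commutators} are standard~\cite{Jacobson}. The decoding step is a noncommutative version of the decoding of Reed--Muller codes along lines, as used in private information retrieval~\cite{WY}. Cook and Mertz~\cite{CM} used such interpolation to shorten the amortization in catalytic branching programs. The lower bound is essentially known~\cite{GKW,BFMP}, and is included for completeness.

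\subsection{Organization}
Section~\ref{section:preliminaries} gives background and reduces CDS to a condition on subspaces. Section~\ref{section:techniques} outlines the technique. The constructions for two parties, for $k$ parties, and for slices appear in Sections~\ref{section:two}, \ref{section:many}, and~\ref{section:slices}, respectively. Appendix~A contains the choice of parameters, and Appendix~B the lower bound.

\section{Preliminaries}\label{section:preliminaries}
\subsection{Linear Schemes - Background and Notations}
Logarithms are in base $2$, vectors are columns, and $\bF$ is a finite field. A \emph{linear scheme} consists of an $\bF$-vector space $\Omega$ of \emph{dealings}, a linear map $\sigma$ from $\Omega$ onto a nonzero space of secrets, and a collection of linear maps on $\Omega$, called \emph{messages}. A secret $s$ is shared by choosing a uniform dealing in $\sigma^{-1}(s)$. In CDS, a dealing is the secret together with the common randomness, and there is a message for each party and each of its inputs. In secret sharing there is one message, or \emph{share}, for each party. A scheme \emph{for $b$-bit secrets} has at least $2^b$ secrets.

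\begin{lemma}\label{lemma:kernel}
Let $\Omega_0$ be the space of dealings on which a given set of messages vanishes. If $\sigma(\Omega_0)=\{0\}$, then these messages determine the secret. If $\sigma(\Omega_0)$ contains all secrets, then their joint distribution does not depend on the secret.
\end{lemma}
\begin{proof}
In the first case, two dealings with the same messages differ by an element of $\Omega_0$, and so have the same secret. In the second case, choose $\omega\in\Omega_0$ with $\sigma(\omega)=s'-s$. Adding $\omega$ is a bijection from $\sigma^{-1}(s)$ to $\sigma^{-1}(s')$ which preserves the messages.
\end{proof}

The following theorem is proved in Appendix~B.

\begin{theorem}\label{theorem:lower}
Let $\cQ$ be a family of $K$ sets, each consisting of $k$ out of $n$ messages. There is a function $f:\cQ\to\{0,1\}$ with the following property. In every linear scheme for $b$-bit secrets in which the sets with $f=1$ determine the secret, and the sets with $f=0$ reveal nothing about it, some message has $\Omega(\sqrt{K/(nk)}+b/k)$ bits.
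\end{theorem}

For two-party CDS with $|\cX|=|\cY|=N$ we have $K=N^2$, $n=2N$, and $k=2$, so the bound is $\Omega(\sqrt N+b)$.

\subsection{Commutators in Characteristic $p$}\label{section:commutators}
From now on, $\bF$ has odd characteristic $p$. For square matrices $G$ and $H$, let
\[
\ad_G(H)\triangleq[G,H]\triangleq GH-HG,\qquad \Sigma_G(H)\triangleq\sum_{i=0}^{p-1}G^iHG^{p-1-i}.
\]
Left and right multiplication by $G$ commute, and $(\alpha-\beta)^{p-1}=\sum_{i=0}^{p-1}\alpha^i\beta^{p-1-i}$ in $\bF_p[\alpha,\beta]$. Hence,
\begin{equation}\label{eq:sigma}
\Sigma_G=\ad_G^{\,p-1}.
\end{equation}
We will also use the fact that
\begin{equation}\label{eq:onKernel}
\Sigma_G(H)u=G^{p-1}Hu\qquad\text{for all }u\in\ker G.
\end{equation}

\begin{lemma}\label{lemma:leibniz}
If $[G,H_j]=\gamma_jI$ for $1\le j\le p-1$, then $\Sigma_G(H_1\cdots H_{p-1})=-\gamma_1\cdots\gamma_{p-1}I$.
\end{lemma}
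\begin{proof}
The map $\ad_G$ is a derivation and $\ad_G^2(H_j)=0$. In the Leibniz expansion of $\ad_G^{\,p-1}(H_1\cdots H_{p-1})$, a term can therefore be nonzero only if each factor is differentiated exactly once. There are $(p-1)!$ such terms, each equal to $\gamma_1\cdots\gamma_{p-1}I$. The claim follows from~\eqref{eq:sigma} and Wilson's theorem.
\end{proof}

\begin{lemma}\label{lemma:nilpotent}
If $G^p=H^p=0$ and $[G,H]$ is a scalar matrix, then $(G+H)^p=0$.
\end{lemma}
\begin{proof}
The derivative of $(G+\tau H)^p$ with respect to the indeterminate $\tau$ is $\Sigma_{G+\tau H}(H)$. It vanishes by~\eqref{eq:sigma}, since $[G+\tau H,H]$ is scalar and $p-1\ge2$. Thus, only $\tau^0$ and $\tau^p$ can occur in $(G+\tau H)^p$. Their coefficients are $G^p=0$ and $H^p=0$.
\end{proof}

\subsection{The Weak Subspace Condition}
The codes of~\cite{RSE} consist of matrices and subspaces, where each subspace is invariant under all matrices but one, and is moved to an independent position by the remaining one. The following variant prescribes an arbitrary pattern, but only asks that a subspace stay inside a larger one.

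\begin{definition}\label{definition:weak}
Let $r$ divide $\ell$, and let $C\subseteq\bF^\ell$ be a subspace of dimension $\ell/r$. For each $z$ in a set $\Delta$, let $S_z$ and $T_z$ be subspaces with $\dim S_z=\ell/r$ and $C\oplus T_z=\bF^\ell$. These subspaces satisfy the \emph{weak subspace condition} if for every $g:\Delta\to\{0,1\}$ there is an $\ell\times\ell$ matrix $M_g$ with the following properties.
\begin{description}
\item[The \textit{weak invariance} property:] if $g(z)=0$, then $M_gS_z\subseteq T_z$.
\item[The \textit{independence} property:] if $g(z)=1$, then $M_gS_z+T_z=\bF^\ell$.
\end{description}
\end{definition}

\begin{lemma}\label{lemma:system}
Assume the weak subspace condition, and consider the pairs $(u,s)\in\bF^\ell\times C$ for which
\begin{equation}\label{eq:system}
u\in S_z\quad\text{and}\quad M_gu+s\in T_z.
\end{equation}
If $g(z)=0$, then $s=0$ in every such pair. If $g(z)=1$, then every $s\in C$ occurs in such a pair.
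\end{lemma}
\begin{proof}
If $g(z)=0$, then $M_gu\in T_z$, so $s\in C\cap T_z=\{0\}$. If $g(z)=1$, then $-s\in M_gS_z+T_z$ for every $s$.
\end{proof}

\begin{theorem}\label{theorem:reduction}
If the weak subspace condition holds, then every predicate with $N\le|\Delta|$ has a linear CDS protocol with secrets of $\ell/r$ symbols and messages of $\ell$ symbols.
\end{theorem}
\begin{proof}
Identify $\cY$ with a subset of $\Delta$. The secret is $s\in C$, and the common randomness is $u,v\in\bF^\ell$. Alice chooses $g$ with $g(y)=1-f(x,y)$ for all $y\in\cY$, and sends $v-M_gu$. Bob sends the cosets $u+S_y$ and $v+s+T_y$, which take $\ell-\ell/r$ and $\ell/r$ symbols, respectively. Both messages vanish exactly when $v=M_gu$ and~\eqref{eq:system} holds with $z=y$. Now apply Lemmas~\ref{lemma:kernel} and~\ref{lemma:system}.
\end{proof}

The goal is therefore to satisfy the condition with $|\Delta|$ close to $\ell^2$ and with a small $r$.

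\begin{remark}\label{remark:coordinate}
Subspaces spanned by unit vectors cannot achieve this goal. In that case each $z$ determines an $\ell/r\times\ell/r$ submatrix of $M_g$, which is zero if $g(z)=0$ and invertible otherwise. Taking $g$ to be the indicator of $z$ shows that this submatrix has at least $\ell/r$ positions which lie in no other submatrix. Hence $|\Delta|\le r\ell$. In particular, constructions from the induced matchings of Ruzsa--Szemer\'edi graphs~\cite{RS,FHS} cannot reach the exponent $1/2$ in this way.
\end{remark}

\section{Our Techniques}\label{section:techniques}
Let $\ell=p^m$, and index the unit vectors of $\bF^\ell$ by the strings in $\{0,\ldots,p-1\}^m$. As in~\cite{RSE}, we regard them as the vertices of a complete $p$-uniform hypergraph.

\begin{definition}\label{definition:matchings}
For $1\le i\le m$, an edge of the perfect matching $\cZ_i$ is a set of $p$ strings which agree in all digits except the $i$-th. In $\cZ_i$, the color of a string is its $i$-th digit.
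\end{definition}

These matchings satisfy the pairing condition of~\cite{RSE}: an edge of one matching is monochromatic in every other matching. A $p\times p$ matrix is \emph{placed on} $\cZ_i$ by letting it act on the span of every edge of $\cZ_i$, whose vertices are ordered by color. The resulting $\ell\times\ell$ matrix acts on the $i$-th digit only. Consequently, matrices that are placed on distinct matchings commute.

In~\cite{RSE}, each matching contributes a few matrices, whose blocks are similar to companion matrices of polynomials $x^r-\lambda^r$. The number of subspaces is then linear in $m$. For fixed $r$ this is unavoidable under exact invariance~\cite{AG}. Our construction differs from theirs in two ways.

First, we take the edge size $r$ to be the characteristic $p$, and place on each matching two nilpotent blocks whose commutator is the identity. Every nonzero linear combination of the resulting $2m$ matrices turns out to have the same rational canonical form, in which all blocks are the companion matrix of $x^p$. Its kernel and its image serve as $S_z$ and $T_z$.

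Second, the matrix $M_g$ is a polynomial of degree $p-1$ in these $2m$ matrices. We show that it maps $S_z$ to $\bF^\ell/T_z$ as a fixed isomorphism, multiplied by the value at $z$ of an ordinary polynomial. Since each matching supplies two variables, these polynomials can interpolate almost $p^{2m}=\ell^2$ values. This is the source of the square root.

\section{Construction of a Protocol with Two Parties}\label{section:two}
\subsection{Matrices from One Matching}
Let $e_0,\ldots,e_{p-1}$ be the vertices of an edge. Define two $p\times p$ matrices by
\[
Ue_j=e_{j+1},\qquad Ve_j=je_{j-1},
\]
where $e_{-1}=e_p=0$. The matrix $U$ is the companion matrix of $x^p$.

\begin{lemma}\label{lemma:oneMatching}
$U^p=V^p=0$ and $[V,U]=I$.
\end{lemma}
\begin{proof}
Both matrices are strictly triangular. For every $j$ we have $UVe_j=je_j$ and $VUe_j=(j+1)e_j$. The second equality holds also for $j=p-1$, since the characteristic is $p$.
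\end{proof}

\subsection{Subspaces from $m$ Matchings}
Let $U_i$ and $V_i$ be the matrices obtained by placing $U$ and $V$ on $\cZ_i$, and let
\begin{align*}
(B_0,B_1,\ldots,B_{2m-1})&\triangleq(U_1,V_1,U_2,V_2,\ldots,U_m,V_m),\\
(B_0^*,B_1^*,\ldots,B_{2m-1}^*)&\triangleq(-V_1,U_1,-V_2,U_2,\ldots,-V_m,U_m).
\end{align*}
By Lemma~\ref{lemma:oneMatching}, and since matrices on distinct matchings commute, $[B_i,B_j^*]$ equals $I$ if $i=j$ and $0$ otherwise. For $z=(z_1,\ldots,z_{2m-1})\in\mathbb{Z}^{2m-1}$, whose entries are read modulo $p$, define
\[
R_z\triangleq\sum_{j=1}^{2m-1}z_jB_j,\qquad L_z\triangleq B_0+R_z,\qquad S_z\triangleq\ker L_z,\qquad T_z\triangleq\image L_z,
\]
and let $C\triangleq\ker V_1$. With the convention $z_0=1$, we have
\begin{equation}\label{eq:dual}
[L_z,B_j^*]=z_jI\qquad\text{for all }0\le j\le 2m-1.
\end{equation}

\begin{lemma}\label{lemma:canonical}
For every $z$ we have $\dim S_z=\dim C=\ell/p$, $\;S_z=\image L_z^{p-1}$, $\;T_z=\ker L_z^{p-1}$, and $C\oplus T_z=\bF^\ell$.
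\end{lemma}
\begin{proof}
Write $L=L_z$. All commutators of the $B_j$'s are scalar and $B_j^p=0$, so repeated use of Lemma~\ref{lemma:nilpotent} gives $L^p=0$. In particular, $\image L^{p-1}\subseteq\ker L$.

By~\eqref{eq:dual} with $j=0$ and by Lemma~\ref{lemma:leibniz}, we have $\Sigma_L(V_1^{p-1})=-I$. By~\eqref{eq:onKernel}, every $u\in\ker L$ then equals $-L^{p-1}V_1^{p-1}u$. Hence $\ker L=\image L^{p-1}$. The dimension of the left side is the number of Jordan blocks of $L$, and that of the right side is the number of blocks of size $p$. Thus all blocks have size $p$, which gives $\dim S_z=\ell/p$ and $T_z=\ker L^{p-1}$.

The space $C$ is spanned by the unit vectors whose first digit is $0$, so $\dim C=\ell/p$. Since $[V_1,L]=I$, Lemma~\ref{lemma:leibniz} gives $\Sigma_{V_1}(L^{p-1})=-I$. By~\eqref{eq:onKernel}, every $s\in C$ equals $-V_1^{p-1}L^{p-1}s$. Therefore $C\cap\ker L^{p-1}=\{0\}$, and the last claim follows by counting dimensions.
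\end{proof}

We now choose the index set. Let
\[
\Delta\triangleq\Big\{z\in\mathbb{Z}^{2m-1}~\Big\vert~z_j\ge0\text{ for all }j,\text{ and }\sum_{j=1}^{2m-1}z_j\le p-1\Big\},\qquad |\Delta|=\binom{2m+p-2}{p-1}.
\]

\begin{lemma}\label{lemma:interpolation}
Every function $g:\Delta\to\bF_p$ agrees on $\Delta$ with a polynomial over $\bF_p$ of total degree at most $p-1$.
\end{lemma}
\begin{proof}
For $a\in\Delta$, the polynomial $\prod_j\binom{z_j}{a_j}$ is defined over $\bF_p$, since every $a_j$ is less than $p$. Its degree is at most $p-1$. It equals $1$ at $a$, and vanishes at $z\in\Delta$ unless $z_j\ge a_j$ for all $j$. When $\Delta$ is ordered by the sum of entries, the matrix of values of these polynomials is unitriangular. Hence they span all functions on $\Delta$.
\end{proof}

\begin{lemma}\label{lemma:main}
The subspaces $C$ and $\{(S_z,T_z)\}_{z\in\Delta}$ satisfy the weak subspace condition with $r=p$.
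\end{lemma}
\begin{proof}
The required dimensions are given by Lemma~\ref{lemma:canonical}. Represent $g$ by a polynomial as in Lemma~\ref{lemma:interpolation}. Padding with $z_0=1$, write each of its monomials as $z_{j_1}\cdots z_{j_{p-1}}$. Define $M_g$ by replacing this monomial with the matrix $-B^*_{j_1}\cdots B^*_{j_{p-1}}$, where the factors are in any fixed order. By~\eqref{eq:dual} and Lemma~\ref{lemma:leibniz}, we have $\Sigma_{L_z}(M_g)=g(z)I$ for every $z\in\Delta$. Hence, by~\eqref{eq:onKernel},
\[
L_z^{p-1}M_gu=g(z)u\qquad\text{for all }u\in S_z.
\]
If $g(z)=0$, this says that $M_gS_z\subseteq\ker L_z^{p-1}=T_z$. If $g(z)=1$, it says that $M_g$ is injective on $S_z$ and that $M_gS_z\cap T_z=\{0\}$. Since $\dim S_z+\dim T_z=\ell$, independence follows.
\end{proof}

\begin{example}
Let $p=3$ and $m=1$, so that $L_z=U+zV$. Then $S_z$ is spanned by $u=e_2+ze_0$, and $T_z$ is spanned by $e_1$ and $u$. The monomials $1,z,z^2$ are replaced with $-V^2,VU,-U^2$. These matrices map $u$ to $e_0,ze_0,-ze_2$, which are congruent modulo $T_z$ to $e_0,ze_0,z^2e_0$.
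\end{example}

\subsection{The Protocol and Its Parameters}
Theorem~\ref{theorem:reduction} and Lemma~\ref{lemma:main} give the main construction of this section.

\begin{theorem}\label{theorem:two}
Let $p$ be an odd prime and let $m\ge1$. Every predicate with $N\le\binom{2m+p-2}{p-1}$ has an explicit linear CDS protocol over $\bF_p$ with secrets of $p^{m-1}$ symbols and messages of $p^m$ symbols.
\end{theorem}

For fixed $p$ it suffices to take $m=O(N^{1/(p-1)})$. The optimal secret length is reached by letting $p$ grow, as in the next lemma, which is proved in Appendix~A.

\begin{lemma}\label{lemma:parameters}
For all large $N$ there are an odd prime $p$ and positive integers $m$ and $D$ such that
\begin{itemize}
\item[\emph{A1.}] $D^{2m-1}\ge 2N$, and
\item[\emph{A2.}] every sum of at most $\log N$ vectors from $\{0,\ldots,D-1\}^{2m-1}$ lies in $\Delta$.
\end{itemize}
In addition, either of the following may be required, where $\ell=p^m$.
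\begin{itemize}
\item[\emph{B1.}] For a given $0<\epsilon\le1$, both $p$ and $\ell/N^{(1+\epsilon)/2}$ are at most $(\log N)^{O(1/\epsilon)}$.
\item[\emph{B2.}] Both $p$ and $\ell/\sqrt N$ are at most $2^{O(\sqrt{\log N\log\log N})}$.
\end{itemize}
\end{lemma}

\begin{corollary}\label{corollary:two}
For every predicate and every $b$ there are linear CDS protocols for $b$-bit secrets which satisfy~\eqref{eq:first} and~\eqref{eq:second}, respectively. The worst-case message size of linear CDS is $(\sqrt N+b)N^{o(1)}$.
\end{corollary}
\begin{proof}
By A1 and A2 we have $|\Delta|\ge N$, so Theorem~\ref{theorem:two} applies. Split the secret into blocks of $\ell/p$ symbols, and run the protocol independently on each block. The message size is at most $pb+\ell\log p$. Now B1 gives~\eqref{eq:first} and B2 gives~\eqref{eq:second}. The matching lower bound is Theorem~\ref{theorem:lower}.
\end{proof}

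\section{Construction of a Protocol with Any Number of Parties}\label{section:many}
In $k$-party CDS, each party holds one argument of the predicate and sends one message. Let the first party hold $x\in\cX$, and for $2\le j\le k$ let party $j$ hold $y_j\in\{0,\ldots,N_j-1\}$, where $N_j\ge2$. Let $N=N_2\cdots N_k$, and note that $k-1\le\log N$.

The extension rests on the fact that $L_z$ is an affine function of $z$. By the definitions of $S_z$ and $T_z$, condition~\eqref{eq:system} holds if and only if there is $w\in\bF^\ell$ such that
\begin{equation}\label{eq:affine}
L_zu=0\quad\text{and}\quad L_zw+M_gu+s=0.
\end{equation}

\begin{theorem}\label{theorem:many}
For every $k$-party predicate and every $b$ there are linear CDS protocols for $b$-bit secrets which satisfy~\eqref{eq:first} and~\eqref{eq:second}, respectively.
\end{theorem}
\begin{proof}
Take $p,m,D$ from Lemma~\ref{lemma:parameters}. Party $j\ge2$ lets $a_j\in\{0,\ldots,D-1\}^{2m-1}$ be the vector of base-$D$ digits of the integer $y_jN_2\cdots N_{j-1}$. This is possible by A1. The sum $z(y)=a_2+\cdots+a_k$ lies in $\Delta$ by A2. It determines the integer $\sum_jy_jN_2\cdots N_{j-1}$, and hence it determines $y=(y_2,\ldots,y_k)$. The first party can therefore choose $g$ with $g(z(y))=1-f(x,y)$ for all $y$.

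The secret is $s\in C$. The common randomness consists of $u,w\in\bF_p^\ell$, and of $\rho_1,\ldots,\rho_k\in\bF_p^{2\ell}$ which are uniform subject to $\sum_j\rho_j=0$. The first party and party $j\ge2$ send, respectively,
\[
(B_0u,\;B_0w+M_gu+s)+\rho_1\qquad\text{and}\qquad(R_{a_j}u,\;R_{a_j}w)+\rho_j.
\]
Given $u,w,s$, there is a choice of the $\rho_j$'s for which all messages vanish if and only if~\eqref{eq:affine} holds with $z=z(y)$. Correctness and privacy follow from Lemmas~\ref{lemma:kernel} and~\ref{lemma:system}.

The messages have $2\ell$ symbols, and the secret has $\ell/p$ symbols. The bounds follow as in Corollary~\ref{corollary:two}.
\end{proof}

When all $k$ domains have the same size $N_0$, Theorem~\ref{theorem:lower} applies with $K=N_0^k$ and $n=kN_0$. It gives the lower bound $\Omega((\sqrt N+b)/k)$, so~\eqref{eq:second} is again tight up to $N^{o(1)}$.

\section{Construction of a Secret-Sharing Scheme for Slices}\label{section:slices}
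In this section $1\le k\le n-1$ and $N=\binom nk$. Since a coalition is not known in advance, the masks $\rho_j$ of Section~\ref{section:many} are no longer available. We replace them with a block Vandermonde code whose matrices commute, as in~\cite{RSE}. This is a matrix version of Shamir's scheme~\cite{Shamir}.

\subsection{A Scheme from One Labeling}
A \emph{labeling} is a list $a_0,a_1,\ldots,a_n\in\mathbb{Z}^{2m-1}$ such that $z(E)\triangleq a_0+\sum_{i\in E}a_i$ lies in $\Delta$ for every $k$-set $E$ of parties. Let $\bF$ be the smallest field of characteristic $p$ with more than $n$ elements, and let $\lambda_1,\ldots,\lambda_n\in\bF$ be distinct and nonzero. Define
\[
A_i\triangleq\lambda_i\begin{pmatrix}I&0\\R_{a_i}&I\end{pmatrix}.
\]
These $2\ell\times2\ell$ matrices commute and are invertible, and $A_i-A_j$ is invertible for $i\ne j$. For a polynomial $P(X)=\sum_jX^jP_j$ with coefficients in $\bF^{2\ell}$, let $P(A_i)\triangleq\sum_jA_i^jP_j$. For a set $E$, let $Q_E(X)\triangleq\prod_{i\in E}(XI-A_i)$.

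\begin{lemma}\label{lemma:division}
We have $P(A_i)=0$ for all $i\in E$ if and only if $P=Q_EH$ for some polynomial $H$ with coefficients in $\bF^{2\ell}$.
\end{lemma}
\begin{proof}
Since $XI-A_i$ divides $X^jI-A_i^j$, we can write $P=(XI-A_i)H+P(A_i)$ for some $H$. Since the matrices commute, the value of $(XI-A_i)H$ at $A_j$ is $(A_j-A_i)H(A_j)$. This value is zero for $j=i$, and for $j\ne i$ it is zero exactly when $H(A_j)=0$. The claim follows by induction on $|E|$.
\end{proof}

\begin{lemma}\label{lemma:oneLabeling}
For every labeling and every $g:\Delta\to\{0,1\}$, there is a linear scheme with secrets of $\ell/p$ symbols and shares of $4\ell$ symbols, for the $k$-slice in which a $k$-set $E$ is authorized if and only if $g(z(E))=0$.
\end{lemma}
\begin{proof}
A dealing consists of the secret $s\in C$, of vectors $u,w\in\bF^\ell$, and of two polynomials $P,P'$ of degree at most $k$ with coefficients in $\bF^{2\ell}$. They are subject to
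\[
P_0=(u,\,-L_{a_0}u),\qquad P_0'=(w,\,-L_{a_0}w-M_gu-s),\qquad P_k,P_k'\in\bF^\ell\times\{0\}.
\]
Party $i$ receives $P(A_i)$ and $P'(A_i)$. By Lemma~\ref{lemma:division}, the shares of a set $E$ vanish exactly when $P$ and $P'$ are multiples of $Q_E$. We apply Lemma~\ref{lemma:kernel} in three cases.
\begin{description}
\item[Case 1.] $|E|>k$. Since $Q_E$ is monic of degree larger than $k$, vanishing shares imply $P=P'=0$. Then $u=w=0$, and hence $s=0$.
\item[Case 2.] $|E|<k$. Given $s$, take $u=w=0$, $P=0$, and $P'=Q_E\cdot Q_E(0)^{-1}(0,-s)$. This is a dealing, since $P_k'=0$, and the shares of $E$ vanish on it.
\item[Case 3.] $|E|=k$. Let $a=\sum_{i\in E}a_i$, and note that
\[
Q_E(0)=\mu\begin{pmatrix}I&0\\R_a&I\end{pmatrix},\qquad\text{where }\mu=(-1)^k\prod_{i\in E}\lambda_i\ne0.
\]
The multiples of $Q_E$ of degree at most $k$ whose coefficient of $X^k$ lies in $\bF^\ell\times\{0\}$ are the polynomials $Q_E\cdot(h,0)$ with $h\in\bF^\ell$. Their constant terms are exactly the vectors of the form $(v,R_av)$. Thus, $(s,u,w)$ extends to a dealing on which the shares of $E$ vanish if and only if
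\[
-L_{a_0}u=R_au\quad\text{and}\quad-L_{a_0}w-M_gu-s=R_aw.
\]
Since $L_{a_0}+R_a=L_{z(E)}$, this is~\eqref{eq:affine} with $z=z(E)$, and Lemma~\ref{lemma:system} completes the proof.\qedhere
\end{description}
\end{proof}

\subsection{A Scheme from Several Labelings}
A labeling \emph{isolates} a $k$-set $E$ if $z(E)\ne z(E')$ for every other $k$-set $E'$.

\begin{lemma}\label{lemma:labelings}
Let $p,m,D$ be as in Lemma~\ref{lemma:parameters}. There are $J=\lfloor\log N\rfloor+1$ labelings such that every $k$-set is isolated by at least one of them.
\end{lemma}
\begin{proof}
Choose $d_1,\ldots,d_n\in\{0,\ldots,D-1\}^{2m-1}$ uniformly and independently. If $k\le n/2$, let $a_0=0$ and $a_i=d_i$. Otherwise, let $a_0=\sum_id_i$ and $a_i=-d_i$. In both cases $z(E)$ is a sum of $\kappa=\min\{k,n-k\}$ of the $d_i$'s. Since $N\ge(n/\kappa)^\kappa\ge2^\kappa$, this is a labeling by A2.

For $E\ne E'$, some $d_i$ occurs in exactly one of the sums $z(E)$ and $z(E')$. By A1, they are equal with probability at most $1/(2N)$. Hence a given $E$ is isolated with probability at least $1/2$. With $J$ independent labelings, the expected number of $k$-sets which are never isolated is at most $N2^{-J}<1$.
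\end{proof}

We conclude with the main theorem of this section.

\begin{theorem}\label{theorem:slices}
For every $k$-slice on $n$ parties and every $b$, there are linear secret-sharing schemes for $b$-bit secrets whose share size satisfies~\eqref{eq:first} and~\eqref{eq:second}, respectively, with $N=\binom nk$. If $\min\{k,n-k\}\to\infty$, then the worst-case share size of linear schemes for $k$-slices is $(\sqrt N+b)N^{o(1)}$.
\end{theorem}
\begin{proof}
For each labeling of Lemma~\ref{lemma:labelings}, let $g$ be $0$ at the points $z(E)$ of the authorized $k$-sets which it isolates, and $1$ elsewhere. Share the same secret independently by the $J$ resulting schemes of Lemma~\ref{lemma:oneLabeling}. An authorized set recovers the secret from at least one of them. An unauthorized set is unauthorized in all of them, and since they are independent, it learns nothing.

After splitting the secret into blocks, the share size is at most $4J(pb+\ell\log|\bF|)$. Since $|\bF|\le pn$ and $n\le N$, both bounds follow from Lemma~\ref{lemma:parameters}.

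Theorem~\ref{theorem:lower} gives the lower bound $\Omega((\sqrt N+b)/n)$. With $\kappa=\min\{k,n-k\}\le\log N$ we have $n\le\kappa N^{1/\kappa}$, which is $N^{o(1)}$ when $\kappa\to\infty$.
\end{proof}

\subsection*{Appendix A}
\begin{proof}[Proof of Lemma~\ref{lemma:parameters}]
Let $\Lambda=\log(2N)\ge4$, and let $D\ge4$ be an integer. Let $m$ be the least positive integer which satisfies A1. By Bertrand's postulate there is a prime $p$ with $\Lambda^2D<p\le2\Lambda^2D$.

The minimality of $m$ gives $D^{2m-3}<2N$, that is, $m<\frac{\Lambda}{2\log D}+\frac32$. In particular, $2m-1<\Lambda/2+2\le\Lambda$. The entries of a sum as in A2 therefore add up to at most $\Lambda^2(D-1)<p$, which proves A2. Furthermore,
\[
\ell=p^m\le(2\Lambda^2D)^{\frac{\Lambda}{2\log D}+\frac32}=(2N)^{\frac12+\frac{\log(2\Lambda^2)}{2\log D}}\cdot(2\Lambda^2D)^{3/2}.
\]
The choice $D=\lceil(2\Lambda^2)^{1/\epsilon}\rceil$ gives B1, and the choice $D=2^{\lceil\sqrt{\Lambda\log\Lambda}\,\rceil}$ gives B2.
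\end{proof}

\subsection*{Appendix B}
\begin{proof}[Proof of Theorem~\ref{theorem:lower}]
We combine the sampling argument of~\cite{GKW} with counting. Let $c$ be the least integer such that every nonzero $f:\cQ\to\{0,1\}$ has a linear scheme, for some secret length, whose messages have at most $c$ bits.

Fix such an $f$ and its scheme, over a field of size $q$. Some message is nonzero, so $q\le2^c$. Pad every message to $\lfloor c/\log q\rfloor\le c$ symbols. Draw $t=kc+3$ independent uniform dealings, and form a table with one row for each dealing, containing the first symbol of the secret and all $n$ messages. For a given $q$ there are at most $2^{t(n+1)c}$ possible tables.

Given the table, guess that $f(E)=1$ if and only if the column of the secret lies in the span of the at most $kc$ columns of the messages in $E$. If $f(E)=1$, then the secret is a linear function of these messages, and the guess is correct. If $f(E)=0$, then the column of the secret is uniform and independent of those columns, and the guess is wrong with probability at most $q^{kc-t}\le1/8$. Hence some table yields at most $K/8$ wrong guesses.

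The function $f$ is determined by $q$, by this table, and by the set of wrong guesses. The binary entropy of $1/8$ is less than $0.55$, so
\[
2^K-1\le2^c\cdot2^{(kc+3)(n+1)c}\cdot2^{0.55K}.
\]
This implies $c=\Omega(\sqrt{K/(nk)})$. Take a nonzero $f$ which requires this value of $c$. In any scheme for $f$ with $b$-bit secrets, some $k$ messages determine the secret, so one of them has at least $b/k$ bits.
\end{proof}

\end{document}
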